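\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tier}{tier}
\DontPrintSemicolon
\SetArgSty{textnormal}
\SetKwProg{Function}{function}{}{}

\title{A Simple Algorithm for Dynamic Union Volume Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
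In \emph{dynamic union volume estimation}, objects in $\R^d$ are inserted and deleted, and one has to maintain a $(1\pm\eps)$-approximation to the volume of their union. An object can only be asked for its volume, for a uniformly random point, or whether it contains a given point. Bhore, Bringmann, Chan, and Wang [SoCG'26] showed that polylogarithmic update and query time is possible.

We give a short proof of their theorem. It keeps their use of the logarithmic method, but replaces their deletion-only data structure by independent random points, each repaired by a one-line rule. The distribution of every point is known exactly at all times, so no sampling rate has to be found or adjusted. The bounds also improve: the amortized expected update time drops from $O(\log^5(n/\eps)/\eps^2)$ to $O(\log^2(n)\log(n/\eps)/\eps^2)$.
\end{abstract}

\section{Introduction}

The input to \emph{union volume estimation} consists of measurable sets $X_1,\dots,X_n\subset\R^d$, called \emph{objects}, and the output is a $(1\pm\eps)$-approximation to $\vol(X_1\cup\dots\cup X_n)$. Special cases include approximate DNF counting and Klee's measure problem. In the \emph{oracle model} of Karp and Luby~\cite{KL85}, an object $X$ answers three queries at unit cost: $X.\op{size}()$ returns $\vol(X)$, $X.\op{sample}()$ returns a uniformly random point of $X$, and $X.\op{contains}(x)$ decides whether $x\in X$.

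Karp, Luby, and Madras~\cite{KLM89} solved the static problem in time $O(n/\eps^2)$, which is optimal in this model~\cite{BLNRW25}. Meel, Vinodchandran, and Chakraborty~\cite{MVC21} handled insertions in polylogarithmic time. Bhore, Bringmann, Chan, and Wang~\cite{BBCW26} were the first to support deletions as well. Their algorithm stores Poisson samples and changes the sampling rate when a sample becomes too small. The rate then depends on the sample, so conditioned on the rate the sample is no longer Poisson. Much of their proof is spent on controlling this dependence. This suggests a question:

\begin{quote}
\centering
\emph{Can we maintain samples whose distribution is known exactly after every update?}
\end{quote}

\section{Our Contributions}

We show that the answer is yes, and that this leads to a short proof of the main theorem of~\cite{BBCW26}. As there, a multiset $\cX$ of objects starts empty and is changed by $\op{insert}(X)$ and $\op{delete}(X)$. The argument is a pointer to an oracle, which may be stored in one word and used later. Only objects that are present can be deleted, and $n$ bounds the number of operations.

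\begin{theorem}[Section~\ref{sec:dynamic}]\label{thm:main}
In the oracle model, one can maintain $\cX$ under $\op{insert}(X)$ and $\op{delete}(X)$ so that, with probability $1-O(n^{-2})$, every call to $\op{estimate}()$ returns a $(1\pm\eps)$-approximation to $\vol(\bigcup_{X\in\cX}X)$. Updates take amortized expected time $O(\log^2(n)\log(n/\eps)/\eps^2)$, queries take time $O(\log^2(n)/\eps^2)$, and the space is $O(n+\log^2(n)/\eps^2)$.
\end{theorem}

The volumes of the objects may be arbitrarily far apart. Theorem~\ref{thm:main} thus implies \cite[Theorem~2.1]{BBCW26}, whose three bounds are $O(\log^5(n/\eps)/\eps^2)$, $O(\log^4(n)/\eps^2)$, and $O(n+\log^4(n)/\eps^2)$. Beyond elementary probability and balanced search trees, the proof uses only standard Chernoff bounds. The two streaming algorithms of~\cite{BBCW26} are separate results, which we do not revisit.

\section{Technical Overview}

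\paragraph{Deletions.}
Picture a Poisson process of unit intensity on $\R^d\times[0,\infty)$, and let $(x,T)$ be its lowest point above a set $U$. Then $x$ is uniform in $U$, and $T$ is independent of $x$ and exponential with rate $\vol(U)$. We call such a pair a \emph{probe} of $U$. Suppose now that $U$ shrinks. If $x$ is still inside, it is still the lowest point. Otherwise we resume the search upwards from height $T$. This gives our repair rule:
\begin{quote}
\centering
\emph{If $x$ leaves the set, draw a fresh probe $(x',T')$ and continue with $(x',T+T')$.}
\end{quote}
The result is exactly a probe of the smaller set. The expected number of repairs is at most the logarithm of the factor by which the volume drops, and a probe of a union of $m$ objects can be drawn in expected time $O(m)$.

This rule replaces the levels, ensembles, and digests of~\cite{BBCW26}, together with the preliminary volume estimate, the erase-and-resample routine, and the induction over refreshes (Sections~4.3, 5.1, and~5.2 there). Our updates have no failure events. Concentration is needed only to analyze a query.

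\paragraph{Insertions.}
Here we follow~\cite{BBCW26}. The logarithmic method of Bentley and Saxe~\cite{BS80} divides the objects into $O(\log n)$ bins, which only lose objects between merges. Every stored point counts the objects in lower bins that contain it, so that overlaps between bins are not counted twice.

\paragraph{Arbitrary volumes.}
Also as in~\cite{BBCW26}, we group objects by volume and neglect the tiny ones. However, all groups share the same bins, and a bin holds probes only for its own highest group. This keeps the space bound additive.\footnote{The reduction in \cite[Lemma~4.1]{BBCW26} runs one instance per volume class. Its linear-space conclusion assumes that $S(n,\eps)/n$ is non-decreasing in $n$, where $S$ is the space of one instance. This does not hold for $S=n+\log^4(n)/\eps^2$, and up to $\Theta(n)$ classes may each store a sample. Sharing the bins avoids the issue.}

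\paragraph{Origin of the other ingredients.}
Estimating sizes from minimum exponential ranks, and the fact that such a minimum rarely changes along nested sets, are familiar from Cohen's work~\cite{Coh97}. Our sampler uses the random membership tests of Karp, Luby, and Madras~\cite{KLM89}; see Har-Peled and Mahabadi~\cite{HM19} for related ways to sample from a union. Adding up one exponential variable per trial until a trial succeeds is the device behind Huber's estimator~\cite{Hub17}. Our contribution is to combine these ideas into an exact invariant for the dynamic problem.

\section{Preliminaries}

\subsection{Technical setup}

As in~\cite{BBCW26}, the parameters $n\ge2$ and $\eps\in(0,1)$ are known in advance, and the sequence of operations is fixed independently of the algorithm's random choices. A point or a number occupies one word. We charge unit time for arithmetic, including logarithms and rounding, and for drawing a uniform index or a uniform real in $(0,1)$. In particular, we can draw from $\Exp(\lambda)$, the exponential distribution of mean $1/\lambda$. (The corresponding primitives in~\cite{BBCW26} compute volume classes and draw Poisson variables.) We write $a\in(1\pm\delta)b$ for $(1-\delta)b\le a\le(1+\delta)b$.

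Volumes are finite, and objects of volume zero are ignored. We keep the multiplicity of each pointer in a search tree and pass an update on only if the multiplicity changes from or to zero. Hence we may treat $\cX$ as a set. Different pointers are different objects, even if they describe the same subset of $\R^d$.

\subsection{Reduction to the highest tier}

Let $\rho:=2n/\eps$. For a \emph{shift} $\sigma\in\{0,1\}$, define
\[
  \tier_\sigma(X):=\left\lfloor\frac{\sigma+\log_\rho\vol(X)}{2}\right\rfloor .
\]
Volumes within one tier differ by a factor of less than $\rho^2$.

\begin{lemma}\label{lem:tier}
Let $U$ be the union of a non-empty set of at most $n$ objects, and let $W_\sigma$ be the union of those objects that maximize $\tier_\sigma$. Then
\[
  (1-\eps/2)\vol(U)\le\max\{\vol(W_0),\vol(W_1)\}\le\vol(U).
\]
\end{lemma}

\begin{proof}
The upper bound holds because $W_\sigma\subseteq U$. Let $M$ be the largest volume of an object, let $q:=\lfloor\log_\rho M\rfloor$, and choose $\sigma$ so that $\sigma+q$ is odd. All objects of volume at least $M/\rho$ then lie in tier $(\sigma+q-1)/2$, which is the highest one. The others have total volume at most $nM/\rho\le(\eps/2)\vol(U)$.
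\end{proof}

\subsection{Volume estimation via probes}

\begin{definition}[probe]
Let $0<\vol(U)<\infty$. A \emph{probe} of $U$ is a pair $(x,T)$ of independent random variables, where $x$ is uniform in $U$ and $T\sim\Exp(\vol(U))$. We call $T$ its \emph{rank}.
\end{definition}

The distribution $\Exp(\lambda)$ has Laplace transform $\lambda/(\lambda+s)$. By uniqueness of Laplace transforms, a random pair $(x,T)\in U\times[0,\infty)$ is a probe of $U$ if and only if
\begin{equation}\label{eq:probe}
  \E\bigl[\mathbf 1_{x\in A}\,e^{-sT}\bigr]=\frac{\vol(A)}{\vol(U)+s}
  \qquad\text{for all measurable $A\subseteq U$ and all $s\ge0$.}
\end{equation}
To turn probes into estimates we use the following Chernoff bounds.

\begin{fact}\label{fact:chernoff}
Let $S$ be a sum of independent random variables that either all take values in $[0,1]$ or all have distribution $\Exp(1)$. If $\E S=k$ and $0<\delta\le\frac12$, then $S\in(1\pm\delta)k$ with probability at least $1-2e^{-\delta^2k/3}$.
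\end{fact}

The first case is \cite[Theorem~1.1]{DP09}. In the second case, \cite[Theorem~5.1]{Jan18} bounds the two tails by $e^{-k(\lambda-1-\ln\lambda)}$ for $\lambda=1+\delta$ and $\lambda=1-\delta$, and both values satisfy $\lambda-1-\ln\lambda\ge\delta^2/2-\delta^3/3\ge\delta^2/3$.

\section{Dynamic Algorithm With Insertions and Deletions}\label{sec:dynamic}

\subsection{Preparations}

We first show how to draw one probe from scratch.

\begin{lemma}\label{lem:draw}
Given an array $\cC$ of $m\ge1$ objects, Algorithm~\ref{alg:draw} returns a probe of their union $U$ in expected time $O(m)$, using $O(1)$ additional space.
\end{lemma}

\begin{algorithm}[htb]
\caption{Drawing a probe of a union}\label{alg:draw}
\Function{$\op{draw}(\cC)$}{
  $m:=|\cC|$, \ $M:=\max_{X\in\cC}X.\op{size}()$, \ $T:=0$\;
  \While{true}{
    increase $T$ by a fresh $\Exp(mM)$ variable\;
    pick $X\in\cC$ uniformly at random\;
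    \If{a coin with heads probability $X.\op{size}()/M$ shows heads}{
      $x:=X.\op{sample}()$\;
      pick $Y\in\cC$ uniformly at random, with replacement, until $Y.\op{contains}(x)$\;
      \lIf{$Y=X$}{\Return $(x,T)$}
    }
  }
}
\end{algorithm}

\begin{proof}
Write $\lambda:=mM$ and $u:=\vol(U)$, and let $c(x)$ be the number of objects containing $x$. Call an iteration of the while-loop a \emph{round}. The last $Y$ picked in a round is uniform among the $c(x)$ objects containing $x$, and $X$ is one of them. So a round returns a point of $A\subseteq U$ with probability
\[
  \sum_{X\in\cC}\frac1m\cdot\frac{\vol(X)}{M}\int_{A\cap X}\frac{dx}{\vol(X)\,c(x)}=\frac{\vol(A)}{\lambda}.
\]
In particular, it returns with probability $u/\lambda$. The increments of $T$ are independent of all other choices. Summing over the number $r$ of rounds gives
\[
  \E\bigl[\mathbf 1_{x\in A}\,e^{-sT}\bigr]
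  =\sum_{r\ge1}\Bigl(1-\frac u\lambda\Bigr)^{r-1}\frac{\vol(A)}{\lambda}\Bigl(\frac{\lambda}{\lambda+s}\Bigr)^{r}
  =\frac{\vol(A)}{u+s},
\]
which is~\eqref{eq:probe}.

The expected number of rounds is $\lambda/u\le m$, because $u\ge M$. Whatever has happened before, a pick of $Y$ equals the current $X$ with probability $1/m$, and then the algorithm stops. Hence all rounds together make $m$ such picks in expectation.
\end{proof}

\subsection{Probing a decremental union}

Next we analyze the repair rule.

\begin{lemma}\label{lem:repair}
Fix sets $U_0\supseteq\dots\supseteq U_r$ of positive finite volume, and let $(x,T)$ be a probe of $U_0$. In step $i=1,\dots,r$, if $x\notin U_i$, draw an independent probe $(x',T')$ of $U_i$ and replace $(x,T)$ by $(x',T+T')$. Then the pair after step $i$ is a probe of $U_i$, and the expected number of replacements is at most $\ln(\vol(U_0)/\vol(U_r))$.
\end{lemma}

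\begin{proof}
Let $u:=\vol(U_{i-1})$ and $v:=\vol(U_i)$, and suppose that we hold a probe of $U_{i-1}$ before step $i$. For $A\subseteq U_i$, we evaluate the left side of~\eqref{eq:probe} after the step by splitting it according to whether the pair was kept or replaced:
\[
  \frac{\vol(A)}{u+s}+\frac{u-v}{u+s}\cdot\frac{\vol(A)}{v+s}=\frac{\vol(A)}{v+s}.
\]
So we now hold a probe of $U_i$. The step makes a replacement with probability $1-v/u\le\ln(u/v)$, and these bounds telescope.
\end{proof}

\subsection{Handling insertions}

Fix a shift $\sigma$ and write $\tier$ for $\tier_\sigma$. We partition $\cX$ into \emph{bins} $\cX_0,\dots,\cX_{\lfloor\log_2n\rfloor}$, which are merged in the manner of a binary counter. For a non-empty bin $j$, let $\ell_j$ be the highest tier that occurs in it. The \emph{core} and the \emph{rivals} of the bin are
\[
  \cC_j:=\{X\in\cX_j:\tier(X)=\ell_j\},\qquad
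  \cR_j:=\{X\in\cX_0\cup\dots\cup\cX_{j-1}:\tier(X)=\ell_j\}.
\]
Let $U_j$ be the union of the objects in $\cC_j$. (If there is only one tier, the core is the whole bin and the rivals are all objects of the lower bins.)

Every non-empty bin stores $k:=\lceil300\ln(n)/\eps^2\rceil$ \emph{records} $(x,T,a,b)$. Algorithm~\ref{alg:dynamic} maintains one invariant:
\begin{quote}
In every record of bin $j$, the pair $(x,T)$ is a probe of $U_j$, and $a$ and $b$ are the numbers of objects containing $x$ in $\cC_j$ and in $\cR_j$, respectively. The records currently stored in all bins are mutually independent.
\end{quote}

\begin{theorem}\label{thm:top}
With probability $1-O(n^{-3})$, a query to Algorithm~\ref{alg:dynamic} returns a $(1\pm\eps/2)$-approximation to $\vol(W)$, where $W$ is the union of the objects in the highest tier of $\cX$. For every $N\le n$, the first $N$ updates take expected time $O(Nk\log(n)\log(n/\eps))$. The query time is $O(k\log n)$ and the space is $O(n+k\log n)$.
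\end{theorem}

\begin{algorithm}[htb]
\caption{Dynamic volume estimation for the highest tier}\label{alg:dynamic}
initially $t=0$ and all bins are empty\;
\Function{$\op{record}(j,T)$}{
  $(x,T'):=\op{draw}(\cC_j)$\;
  count the numbers $a$ and $b$ of objects containing $x$ in $\cC_j$ and in $\cR_j$\;
  \Return $(x,T+T',a,b)$\;
}
\Function{$\op{reset}(j)$}{
  discard the records of bin $j$\;
  \lIf{$\cX_j\neq\emptyset$}{create $k$ records, each by a call to $\op{record}(j,0)$}
}
\Function{$\op{insert}(X)$}{
  increment $t$, and let $2^h$ be the largest power of two dividing $t$\;
  move $X$ and all objects of $\cX_0,\dots,\cX_{h-1}$ into $\cX_h$\;
  call $\op{reset}(j)$ for $j=0,\dots,h$\;
  in each non-empty bin $j>h$ with $\ell_j=\tier(X)$, increment $b$ in all records with $x\in X$\;
}
\Function{$\op{delete}(X)$}{
  find the bin $h$ that holds $X$, and remove $X$ from it\;
  in each non-empty bin $j>h$ with $\ell_j=\tier(X)$, decrement $b$ in all records with $x\in X$\;
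  \uIf{$X$ was the only member of $\cC_h$}{
    $\op{reset}(h)$\;
  }
  \ElseIf{$X$ was a member of $\cC_h$}{
    \ForEach{record $(x,T,a,b)$ of bin $h$ with $x\in X$}{
      $a:=a-1$\;
      \lIf{$a=0$}{replace the record by $\op{record}(h,T)$}
    }
  }
}
\Function{$\op{estimate}()$}{
  let $J$ be the set of non-empty bins $j$ that maximize $\ell_j$\;
  for $j\in J$, let $K_j$ be the number of records of bin $j$ with $b=0$\;
  for $j\in J$, let $G_j$ be the sum of the ranks of all $k$ records of bin $j$\;
  \Return $\sum_{j\in J}K_j/G_j$\;
}
\end{algorithm}

\begin{proof}
The bins, cores, and rivals, and the times of all resets, depend only on the fixed sequence of operations. Only the records are random.

\medskip\noindent\emph{The invariant.}
A reset establishes the invariant for its bin by Lemma~\ref{lem:draw}. Consider an update of $X$, with $h$ as in the algorithm, and a non-empty bin $j$ that is not reset.

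If $j>h$, then $\cC_j$ is unchanged, and $\cX_0\cup\dots\cup\cX_{j-1}$ only gains or loses $X$. So the counters $b$ are updated correctly. If $j\le h$, the update is a deletion that leaves $\ell_j$ and $\cR_j$ unchanged, and it matters only if $j=h$ and $X$ was in the core. In that case $a$ drops to zero exactly when $x$ leaves $U_h$, so every record performs one step of Lemma~\ref{lem:repair}. Independence is preserved because each record is computed from its own previous value and fresh randomness.

\medskip\noindent\emph{Accuracy.}
If $\cX$ is empty, the output is $0$. Otherwise, the cores $\cC_j$ with $j\in J$ partition the highest tier, and for $j\in J$ the set $\cR_j$ consists of the objects in the cores $\cC_i$ with $i\in J$ and $i<j$. Hence the sets $V_j:=U_j\setminus\bigcup_{X\in\cR_j}X$ for $j\in J$ partition $W$. A record of bin $j$ has $b=0$ exactly when $x\in V_j$, which has probability $\vol(V_j)/\vol(U_j)$. Define
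\[
  S:=\sum_{j\in J}\frac{\vol(U_j)}{\vol(W)}\,K_j
  \qquad\text{and}\qquad
  S_j:=\vol(U_j)\,G_j\quad(j\in J).
\]
By the invariant, $S$ is a sum of independent terms in $[0,1]$, one per record, and $\E S=k\sum_{j\in J}\vol(V_j)/\vol(W)=k$. Each $S_j$ is a sum of $k$ independent $\Exp(1)$ variables. Apply Fact~\ref{fact:chernoff} with $\delta:=\eps/5$ and take a union bound. Except with probability $2(|J|+1)n^{-4}=O(n^{-3})$, the sum $S$ and all sums $S_j$ lie in $(1\pm\delta)k$. Then the output satisfies
\[
  \sum_{j\in J}\frac{K_j}{G_j}
  =\sum_{j\in J}\frac{\vol(U_j)K_j}{S_j}
  \in\Bigl[\frac{1-\delta}{1+\delta},\,\frac{1+\delta}{1-\delta}\Bigr]\vol(W)
  \subseteq\Bigl(1\pm\frac\eps2\Bigr)\vol(W).
\]

\medskip\noindent\emph{Time spent in $\op{record}$.}
Fix a bin $j$. Cut the sequence of operations into \emph{epochs} at the insertions whose number $t$ is divisible by $2^{j+1}$. Each such insertion empties the bins $0,\dots,j$. So if $m_\ell$ denotes the number of objects of tier $\ell$ that appear in these bins during a given epoch, then $\sum_\ell m_\ell<2^{j+1}$. Bin $j$ receives objects only at the $2^j$-th insertion of the epoch. Consequently, the first $N$ updates fill it in at most $N/2^j$ epochs.

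Within an epoch, the resets of bin $j$ divide the time during which it is non-empty into \emph{phases}. The tier $\ell_j$ is constant in a phase and strictly decreases from one phase to the next. Consider the phase with $\ell_j=\ell$. The core only loses objects and stays non-empty, so $\vol(U_j)$ shrinks by a factor of at most $n\rho^2$. By Lemma~\ref{lem:repair}, the phase makes at most
\[
  k\bigl(1+\ln(n\rho^2)\bigr)=O(k\log(n/\eps))
\]
calls to $\op{record}(j,\cdot)$ in expectation, including those of its initial reset. Conditioned on the past, each call takes expected time $O(|\cC_j|+|\cR_j|)=O(m_\ell)$ by Lemma~\ref{lem:draw}. Summing over $\ell$, an epoch costs $O(2^jk\log(n/\eps))$. Summing over epochs and bins gives $O(Nk\log(n)\log(n/\eps))$.

\medskip\noindent\emph{Remaining time and space.}
Store each bin in a balanced search tree ordered by tier and then by pointer. Locating $X$, finding all $\ell_j$, and testing whether $X$ was the only member of its core take time $O(\log^2n)$. An object only ever moves to a higher bin, so all its moves together cost $O(\log^2n)$. An update calls $\op{record}$ only for bin $h$. Just before the first such call, if there is one, we copy $\cC_h$ and $\cR_h$ into temporary arrays by one range search per bin. This takes time $O(\log^2n)+O(|\cC_h|+|\cR_h|)$, and we charge the second term to that call. Finally, every update or query scans $O(k\log n)$ records. As $k=\Omega(\log n)$, these costs are within the stated bounds. The trees and arrays occupy $O(n)$ words, and the records occupy $O(k\log n)$ words.
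\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:dynamic} once for each shift $\sigma\in\{0,1\}$, and answer a query with the larger of the two estimates. By Theorem~\ref{thm:top} and a union bound, all of the at most $2n$ estimates are accurate with probability $1-O(n^{-2})$. By Lemma~\ref{lem:tier}, every answer then lies between $(1-\eps/2)^2\ge1-\eps$ and $1+\eps/2$ times the volume of the union. Substituting $k=O(\log(n)/\eps^2)$ gives the time and space bounds.
\end{proof}

\end{document}
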